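\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vdiv}{div}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for two-phase Stokes flow]{Capillary Stokes flow of two fluids in the plane:\\ a short proof of well-posedness}
\author{Claude}
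\date{Autonomous unpublished manuscript}

\begin{abstract}
Matioc and Prokert proved that the planar Stokes flow of two fluids with arbitrary positive viscosities, driven by surface tension on a graph interface, is well-posed in $H^s(\R)$ for $s\in(3/2,2)$, that its solutions become smooth instantly, and that they persist as long as they are bounded in $H^s(\R)$. We give a short proof of this theorem. It rests on the fact that the difference quotient of a function in $H^s(\R)$ lies in the Banach algebra $H^{s-1/2}(\R^2)$. This, an energy identity, and a G\aa rding inequality replace multilinear singular integrals, Rellich identities, and localization.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a moving interface in the plane is the graph of a function $f$ and that the fields on its two sides obey an elliptic system with constant coefficients. Potential theory then reduces the moving boundary problem to a nonlocal evolution equation for $f$. The price is that one has to control, and sometimes invert, integral operators whose kernels depend nonlinearly on $f$. For Stokes flow this method goes back to \cite{BaDu98}. In the low regularity theory these operators are treated as singular integrals of Calder\'on type, with tools developed for the Muskat problem \cite{MBV18,MBV19,AM22}.

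The purpose of this paper is to show that for capillary two-phase Stokes flow the only singular integral needed is the Hilbert transform. The unknowns are the interface $\Gamma(t)=\{x_2=f(t)(x_1)\}$ and the velocity $v^\pm(t)$ and pressure $p^\pm(t)$ in the phases $\Omega^\pm(t)=\{x_2\gtrless f(t)(x_1)\}$. For $t>0$ they satisfy
\begin{subequations}\label{STOKES}
\begin{equation}\label{bulk}
\left.
\begin{array}{rcll}
\mu^\pm\Delta v^\pm-\nabla p^\pm&=&0&\text{in $\Omega^\pm(t)$,}\\
\vdiv v^\pm&=&0&\text{in $\Omega^\pm(t)$,}\\{}
[v]&=&0&\text{on $\Gamma(t)$,}\\{}
[T_\mu(v,p)]\nu&=&-\sigma\kappa\nu&\text{on $\Gamma(t)$,}\\
(v^\pm,p^\pm)(x)&\to&0&\text{for $|x|\to\infty$,}\\
V_n&=&v^\pm\cdot\nu&\text{on $\Gamma(t)$,}
\end{array}\right\}
\end{equation}
and initially
\begin{equation}\label{IC}
f(0)=f_0.
\end{equation}
\end{subequations}
The viscosities $\mu^\pm$ and the surface tension $\sigma$ are positive constants, $T_\mu(v,p)=-pI+\mu(\nabla v+\nabla v^\top)$ is the stress, and $[\,\cdot\,]$ is the limit from $\Omega^+(t)$ minus the limit from $\Omega^-(t)$. The unit normal $\nu$ points into $\Omega^+(t)$, $V_n$ is the normal velocity, and $\kappa$ is the curvature, understood as a distribution, cf.~\eqref{stress}.

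Matioc and Prokert solved \eqref{STOKES} in subcritical Sobolev spaces, first for $\mu^+=\mu^-$ in \cite{MP21} and then in general in \cite{MP22}. The proof in \cite{MP22} has three main components. The first is a set of estimates for a family of multilinear singular integrals. The second is an $L_2$-resolvent bound for the double layer operator, obtained from Rellich identities in the spirit of \cite{FKV88,MBV18} and then lifted to higher Sobolev spaces. The third is a local approximation of the linearized equation by Fourier multipliers. The later papers on the one-phase limit \cite{MP23} and on periodic interfaces \cite{BM25} build on the same scheme. We reprove the main result of \cite{MP22} without any of these components.

\begin{thm}[{\cite[Theorem 1.1]{MP22}}]\label{MT}
Let $s\in(3/2,2)$.
\begin{itemize}
\item[(i)] {\em (Well-posedness)} For every $f_0\in H^s(\R)$, problem \eqref{STOKES} has exactly one maximal solution $(f,v^\pm,p^\pm)$, defined up to a time $T_+=T_+(f_0)\in(0,\infty]$, in the following class:
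\begin{itemize}
\item[$\bullet$] $f=f(\cdot;f_0)\in {\rm C}([0,T_+),H^s(\R))\cap{\rm C}^1([0,T_+),H^{s-1}(\R))$;
\item[$\bullet$] $v^\pm(t)\in{\rm C}^2(\Omega^\pm(t))\cap{\rm C}^1(\ov{\Omega^\pm(t)})$ and $p^\pm(t)\in{\rm C}^1(\Omega^\pm(t))\cap{\rm C}(\ov{\Omega^\pm(t)})$ for $0<t<T_+$;
\item[$\bullet$] $[\xi\mapsto v^\pm(t)(\xi,f(t)(\xi))]\in H^2(\R)^2$ for $0<t<T_+$.
\end{itemize}
The map $[(t,f_0)\mapsto f(t;f_0)]$ is a semiflow on $H^s(\R)$. The set $\mathcal M:=\{(t,f_0)\,|\,0<t<T_+(f_0)\}$ is open in $(0,\infty)\times H^s(\R)$, and the semiflow is smooth on $\mathcal M$.
\item[(ii)] {\em (Parabolic smoothing)} The function $[(t,\xi)\mapsto f(t)(\xi)]$ is smooth on $(0,T_+)\times\R$, and $f\in{\rm C}^\infty((0,T_+),H^k(\R))$ for every $k\in\N$.
\item[(iii)] {\em (Global existence)} If $f$ is bounded in $H^s(\R)$ on $[0,T]\cap[0,T_+)$ for every $T>0$, then $T_+=\infty$.
\end{itemize}
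\end{thm}

Three observations make the proof short. First, in complex notation the boundary values of the Stokes potentials consist of a Hilbert transform and of operators with kernels $\p_\eta[F(Qf(\xi,\eta))]$, where $F$ is smooth and
\begin{equation}\label{defQ}
Qf(\xi,\eta):=\frac{f(\xi)-f(\eta)}{\xi-\eta}.
\end{equation}
The linear map $Q$ takes $H^s(\R)$ into $H^{s-1/2}(\R^2)$, which is an algebra precisely when $s>3/2$. All the mapping properties we need then follow from the Cauchy--Schwarz inequality. Second, these operators map the energy space $\dot H^{1/2}$ into $H^{s-1}$. Hence the ordinary energy estimate already inverts the double layer equation in $H^{s-1}$, uniformly on bounded sets of interfaces. Third, the principal part of the linearized equation is explicit, and the transport term in it drops out of a G\aa rding inequality.

Several ingredients are borrowed. From \cite{MP22} we keep the plan of applying Lunardi's theory \cite{L95} to a contour equation, and the use of a second exponent $s'<s$ for uniqueness and continuation. Smoothing is obtained by the parameter trick of \cite{An90,ES96}, as it is there. The complex potentials are the classical ones of Goursat and Sherman--Lauricella \cite{Mu53}, used for viscous drops in \cite{Kr01}. Splitting off the Hilbert transform is the small scale decomposition of \cite{HLS94}; see \cite{MRS19} for its use in a Stokes problem. The first observation is a relative of the Hilbert--Schmidt property of the Grunsky operator of a Weil--Petersson curve \cite{TT06}. Locating the spectrum of a double layer operator by an energy identity is an idea of Poincar\'e and Plemelj, and deriving analytic semigroups from coercive forms is the method of J.-L.~Lions.

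\begin{rem}
Apart from textbook facts, we quote only the composition estimate \eqref{Moser} and the abstract Theorem~\ref{T:Lun}. No result on Stokes flow or on layer potentials is assumed. The Rellich method also gives $L_2$-resolvent bounds for interfaces that are merely of class ${\rm C}^1$. These are not needed for Theorem~\ref{MT}, and we do not recover them.
\end{rem}

\subsection{Outline}
Section~\ref{S:aux} rewrites the Stokes equations as a first order system and solves it for prescribed jumps; the boundary behavior of the potentials is verified in Appendix~\ref{S:app}. In Section~\ref{S:res} we estimate the boundary operators and invert the double layer equation. Section~\ref{S:contour} derives the evolution equation for $f$. In Section~\ref{S:lin} we show that this equation is parabolic and prove Theorem~\ref{MT}.

\subsection{Notation}
We identify $\R^2$ with $\C$ through $z=x_1+ix_2$ and set $\dz=(\p_1-i\p_2)/2$, $\dzb=(\p_1+i\p_2)/2$. The symbols $H^r$ and $H^r_\C$ denote the real- and complex-valued Sobolev spaces on $\R$, with norm $\|(1+a^2)^{r/2}\hat h(a)\|_2$ and unitary Fourier transform. Linearity is meant over $\R$, and $\langle h,k\rangle:=\re\int h\bar k$. Fr\'echet derivatives are denoted by $\p$. The multiplier with symbol $|a|$ is $\Lambda$, and $Hh(\xi)=\pi^{-1}\PV\int h(\eta)(\xi-\eta)^{-1}d\eta$ is the Hilbert transform, with symbol $-i\sgn a$. Finally, $\mu$ is the function equal to $\mu^\pm$ in $\Omega^\pm$, $[\mu]:=\mu^+-\mu^-$, and $\mu_0:=(\mu^++\mu^-)/2$.

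For $\rho>n/2$ the space $H^\rho(\R^n)$ is a Banach algebra. If $F\in{\rm C}^\infty(\R,\C)$ and $F(0)=0$, then
\begin{equation}\label{Moser}
\|F(q)\|_{H^\rho}\leq C(F,\|q\|_\infty)\|q\|_{H^\rho}\qquad\text{for real-valued $q\in H^\rho(\R^n)$,}
\end{equation}
see \cite[Corollary 2.86, Theorem 2.87]{BCD11}. By Taylor's formula and \eqref{Moser} for the functions $F^{(k)}-F^{(k)}(0)$, the map $[q\mapsto F(q)]$ is smooth in $H^\rho(\R^n)$, with derivative $[h\mapsto F'(q)h]$. It is bounded on bounded sets.

\section{An auxiliary fixed-time problem}\label{S:aux}

Fix $s>3/2$ and $f\in H^s$. Let $\Gamma$ be the graph of $f$, let $\Omega^\pm$ be the domains above and below it, and put
\[
\zeta(\xi):=\xi+if(\xi),\qquad\omega:=|\zeta'|,\qquad\tau:=\zeta'/\omega,\qquad\nu:=i\tau.
\]
Jumps across $\Gamma$ are regarded as functions of $\xi$. We write $X_f$ for the space of pairs $(v,p)$ with $v^\pm\in{\rm C}^2(\Omega^\pm)\cap{\rm C}^1(\ov{\Omega^\pm})$ and $p^\pm\in{\rm C}^1(\Omega^\pm)\cap{\rm C}(\ov{\Omega^\pm})$. Since $\omega\kappa\nu=\tau'$, condition \eqref{bulk}$_4$ means that
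\begin{equation}\label{stress}
\omega[T_\mu(v,p)]\nu=-\sigma\tau'\qquad\text{in $\mathcal D'(\R)$.}
\end{equation}

Let $(v,p)\in X_f$ and $w:=\mu v$. The equations \eqref{bulk}$_{1,2}$ read $2\dz\dzb w=\dzb p$ and $\re\dz w=0$. As $\Omega^\pm$ are simply connected, the first of these holds if and only if there is a function $G$ with $G^\pm\in{\rm C}^1(\ov{\Omega^\pm})$ and
\[
\dz G=-p/2,\qquad\dzb G=-\dzb w.
\]
Thus \eqref{bulk}$_{1,2}$ are equivalent to the system
\begin{equation}\label{sys}
\dzb(w+G)=0,\qquad\re\dz w=0,\qquad\im\dz G=0\qquad\text{in $\Omega^\pm$,}
\end{equation}
together with $p=-2\dz G$. For divergence free $v$ and $n\in\C$ one has $T_\mu(v,p)n=-pn+2\bar n\,\dzb w$. Taking $n=i\zeta'$ gives $\omega T_\mu(v,p)^\pm\nu=2i(G^\pm\circ\zeta)'$. Therefore \eqref{stress} is equivalent to
\begin{equation}\label{defJ}
[G]'=J(f)',\qquad\text{where }J(f):=\frac{i\sigma}{2}(\tau-1)\in H^{s-1}_\C.
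\end{equation}

This leads to the following problem. Given $\beta,g\in H^{s-1}_\C$, find $w^\pm,G^\pm\in{\rm C}^1(\Omega^\pm)\cap{\rm C}(\ov{\Omega^\pm})$ that satisfy \eqref{sys} and
\begin{equation}\label{jumps}
[w]=\beta,\qquad[G]=g,\qquad w(z)\to0\quad\text{for $|z|\to\infty$.}
\end{equation}
After the substitution $w=\phi-\bar\psi$, $G=\phi+\bar\psi$, the system \eqref{sys} becomes
\begin{equation}\label{Goursat}
\dzb\phi=0,\qquad\dzb\psi=\dz\phi.
\end{equation}
To solve it, let $F_1(z):=\log z$ and $F_2(z):=\bar z/z$, and define for $j=1,2$
\begin{align}
P_j[\alpha](z)&:=\frac1{2\pi i}\int_\R\p_\eta\big[F_j(\zeta(\eta)-z)\big]\alpha(\eta)\,d\eta,\qquad z\in\C\setminus\Gamma,\label{defP}\\
K_j(f)[\alpha](\xi)&:=\frac1{2\pi i}\int_\R\p_\eta k_j(\xi,\eta)\,\alpha(\eta)\,d\eta,\qquad k_j:=F_j(1+iQf)-F_j(1).\label{defKj}
\end{align}
In \eqref{defKj} the principal branch of the logarithm is used. With $\alpha:=(g+\beta)/2$ and $\gamma:=(g-\beta)/2$ we set
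\begin{gather}
\phi:=P_1[\alpha],\qquad\psi:=P_1[\bar\gamma]+P_2[\alpha],\qquad w:=\phi-\bar\psi,\qquad G:=\phi+\bar\psi,\label{pot}\\
K(f)[\beta,g]:=K_1(f)[\alpha]-\ov{K_1(f)[\bar\gamma]}-\ov{K_2(f)[\alpha]}.\label{defK}
\end{gather}

\begin{prop}\label{P:aux}
The pair \eqref{pot} is smooth off $\Gamma$ and solves \eqref{sys}, \eqref{jumps}. Every solution of this problem has the same first component $w$, and
\begin{equation}\label{trace}
w^\pm\circ\zeta=\pm\frac\beta2+\frac i2Hg+K(f)[\beta,g].
\end{equation}
If $f\in H^3$ and $\beta,g\in H^2_\C$, then the pair \eqref{pot} is of class ${\rm C}^1$ in $\ov{\Omega^\pm}$, and its gradient vanishes at infinity.
\end{prop}

\begin{proof}
All claims about \eqref{pot} are read off from Lemma~\ref{L:app}: it gives \eqref{Goursat}, $[\phi]=\alpha$, $[\bar\psi]=\gamma$, formula \eqref{trace}, the regularity, and the decay.

For the difference of two solutions, $\phi$ and $\psi$ are continuous in $\C$ and satisfy \eqref{Goursat} off $\Gamma$. By Morera's theorem $\phi$ is entire, and then so is $\psi-\bar z\phi'$. Hence $w=\phi-\bar\psi$ is biharmonic in $\C$. Being bounded, it has a Fourier transform supported at the origin. So $w$ is a polynomial that vanishes at infinity, that is, $w=0$.
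\end{proof}

\section{The double layer operator in Sobolev spaces}\label{S:res}

Throughout this section $s>3/2$ is arbitrary. Our goal is Theorem~\ref{T:inv}, which inverts the operator
\begin{equation}\label{defA}
\bA(f)u:=\mu_0u-[\mu]K(f)[u,0].
\end{equation}
Up to sign, $K(f)[\cdot,0]$ is the hydrodynamic double layer operator of \cite{MP22}. We begin with two Fourier computations.

\begin{lemma}\label{L:Q}
\begin{itemize}
\item[(i)] The map $Q:H^s\to H^{s-1/2}(\R^2)$ is bounded.
\item[(ii)] Let $r\geq0$, $\theta\in[0,1]$, $k\in H^1(\R^2)\cap H^{r+1-\theta}(\R^2)$, and $\alpha\in H^\theta_\C$. Then
\[
\Big\|\int_\R\p_\eta k(\cdot,\eta)\alpha(\eta)\,d\eta\Big\|_{H^r}\leq\|k\|_{H^{r+1-\theta}(\R^2)}\|\Lambda^\theta\alpha\|_2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By density we may take $f$ in the Schwartz class. Then
\[
Qf(\xi,\eta)=\int_0^1f'(t\xi+(1-t)\eta)\,dt=\frac1{\sqrt{2\pi}}\int_\R\int_0^1ic\hat f(c)e^{i(ct\xi+c(1-t)\eta)}\,dt\,dc.
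\]
The substitution $(a,b)=(ct,c(1-t))$ has Jacobian $|c|$ and range $\{ab>0\}$. Hence $|\widehat{Qf}(a,b)|=\sqrt{2\pi}\,|\hat f(a+b)|\mathbf 1_{\{ab>0\}}$. As $a^2+b^2\leq c^2$, substituting back gives
\[
\|Qf\|^2_{H^{s-1/2}(\R^2)}\leq2\pi\int_\R(1+c^2)^{s-1/2}|c|\,|\hat f(c)|^2\,dc\leq2\pi\|f\|_{H^s}^2.
\]

(ii) The integral has Fourier transform $\int ib\,\hat k(a,b)\hat\alpha(-b)\,db$. Write $|b|=|b|^{1-\theta}|b|^\theta$, apply the Cauchy--Schwarz inequality in $b$, and use $(1+a^2)^r|b|^{2-2\theta}\leq(1+a^2+b^2)^{r+1-\theta}$.
\end{proof}

\begin{lemma}\label{L:K}
We have $K\in{\rm C}^\infty(H^s,\kL(H^{s-1}_\C\times H^{s-1}_\C,H^{s-1}_\C))$, $K(0)=0$, and
\begin{equation}\label{K1}
\|K(f)[\beta,g]\|_{H^{s-1}}\leq C\big(\|\Lambda^{1/2}\beta\|_2+\|\Lambda^{1/2}g\|_2\big),
\end{equation}
with $C$ uniform for $f$ in bounded subsets of $H^s$. If $3/2<s'<s<2$ and $f_0\in H^s$, then for all $f\in H^s$
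\begin{equation}\label{K2}
\|\p K(f_0)[f][\beta,g]\|_{H^{s-1}}\leq C(f_0)\|f\|_{H^{s'}}\big(\|\beta\|_{H^{s-1}}+\|g\|_{H^{s-1}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $s-1/2>1$, Lemma~\ref{L:Q}~(i) and \eqref{Moser} show that $[f\mapsto k_j]$ is smooth from $H^s$ to $H^{s-1/2}(\R^2)$ and bounded on bounded sets. The operator $K(f)$ depends linearly on $(k_1,k_2)$. So Lemma~\ref{L:Q}~(ii) with $r=s-1$ and $\theta=1/2$ yields the smoothness and \eqref{K1}.

The first sentence of the proof, with $s'$ in place of $s$, gives $\|\p k_j(f_0)[f]\|_{H^1(\R^2)}\leq C(f_0)\|f\|_{H^{s'}}$. Now \eqref{K2} is Lemma~\ref{L:Q}~(ii) with $r=\theta=s-1$.
\end{proof}

\begin{thm}\label{T:inv}
For every $f\in H^s$ the operator $\bA(f)\in\kL(H^{s-1}_\C)$ is an isomorphism. The norm of $\bA(f)^{-1}$ is bounded on bounded subsets of $H^s$.
\end{thm}

\begin{proof}
Let $\|f\|_{H^s}<R$. We show that
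\begin{equation}\label{apriori}
\|u\|_{H^{s-1}}\leq C\|\bA(f)u\|_{H^{s-1}},\qquad u\in H^{s-1}_\C,
\end{equation}
where, as in the rest of this proof, $C$ depends only on $R$, $s$, and $\mu^\pm$. The theorem then follows by the method of continuity along the path $\bA(tf)$, $0\leq t\leq1$, which starts at $\bA(0)=\mu_0$. By Lemma~\ref{L:K} and density, we may assume in \eqref{apriori} that $f$ and $u$ are smooth with compact support.

Put $h:=\bA(f)u$, and let $(w,G)$ be the pair \eqref{pot} with $\beta=[\mu]u$ and $g=0$. It is ${\rm C}^1$ in $\ov{\Omega^\pm}$, and its gradient is $O(|z|^{-2})$ at infinity because the densities have compact support. By \eqref{trace}, $w^\pm\circ\zeta=\mu^\pm u-h$. Extend $h$ to the plane by
\[
E(\zeta(\xi)+iy):=\big(e^{-|y|(1+\Lambda)}h\big)(\xi),\qquad\xi,y\in\R.
\]
The map $(\xi,y)\mapsto\zeta(\xi)+iy$ is bi-Lipschitz, so $\|\nabla E\|_2\leq C\|h\|_{H^{1/2}}$ by Plancherel's theorem. The functions $v:=(w+E)/\mu$ and $G$ have no jump across $\Gamma$. Hence their distributional gradients belong to $L_2(\R^2)$, and $v\circ\zeta=u$. From \eqref{sys} we get
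\begin{equation}\label{sysE}
\mu\,\dzb v=\dzb E-\dzb G,\qquad\mu\re\dz v=\re\dz E,\qquad\im\dz G=0.
\end{equation}
The symbols of $\dz$ and $\dzb$ have the same modulus, so $\langle\dzb W_1,\dzb W_2\rangle=\langle\dz W_1,\dz W_2\rangle$ whenever $\nabla W_1,\nabla W_2\in L_2(\R^2)$. Together with \eqref{sysE} this yields the energy identity
\[
\int_{\R^2}\mu|\dzb v|^2\,dx=\langle\dzb E,\dzb v\rangle-\langle\dz G,\dz v\rangle=\langle\dzb E,\dzb v\rangle-\langle\dz G,\mu^{-1}\dz E\rangle,
\]
as well as $\|\dz G\|_2=\|\dzb G\|_2\leq C(\|\nabla v\|_2+\|\nabla E\|_2)$ and $\|\nabla v\|_2=2\|\dzb v\|_2$. It follows that
\[
\|\nabla v\|_2^2\leq C\|\nabla E\|_2\big(\|\nabla v\|_2+\|\nabla E\|_2\big),
\]
and so $\|\nabla v\|_2\leq C\|\nabla E\|_2$. The trace inequality for the half plane, in the variables $(\xi,y)$, now gives
\[
\|\Lambda^{1/2}u\|_2\leq C\|\nabla v\|_2\leq C\|h\|_{H^{1/2}}.
\]
Finally, \eqref{defA} and \eqref{K1} imply $\mu_0\|u\|_{H^{s-1}}\leq\|h\|_{H^{s-1}}+C\|\Lambda^{1/2}u\|_2\leq C\|h\|_{H^{s-1}}$.
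\end{proof}

\section{The contour integral formulation}\label{S:contour}

Let $s>3/2$ and $f\in H^s$. By Theorem~\ref{T:inv} the equation
\begin{equation}\label{BIE}
\mu_0u=\frac i2HJ(f)+K(f)\big[[\mu]u,J(f)\big]
\end{equation}
has exactly one solution $u\in H^{s-1}_\C$, namely
\[
U(f):=\bA(f)^{-1}\Big(\frac i2HJ(f)+K(f)[0,J(f)]\Big).
\]
By uniqueness, $U(f)$ does not depend on the choice of $s$. We define
\begin{equation}\label{defPhi}
\Phi(f):=\im\big((1-if')U(f)\big).
\end{equation}
Inversion of operators is a smooth map. Hence \eqref{Moser}, Lemma~\ref{L:K}, and Theorem~\ref{T:inv} show that, for every $s>3/2$,
\begin{equation}\label{reg}
\text{$J,U,\Phi:H^s\to H^{s-1}_\C$ are smooth and bounded on bounded sets.}
\end{equation}
These maps commute with translations in $\xi$, and $\Phi(f)$ is real-valued.

\begin{prop}\label{P:fixed}
Let $f\in H^s$. The problem \eqref{bulk}$_{1\text{--}5}$ has at most one solution $(v,p)\in X_f$ with $v\circ\zeta\in H^{s-1}_\C$, and any such solution satisfies $v\circ\zeta=U(f)$. If $f\in H^3$, then the solution exists and $v\circ\zeta\in H^2_\C$.
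\end{prop}

\begin{proof}
Given a solution, put $u:=v\circ\zeta$ and $w:=\mu v$, and let $G$ be as in Section~\ref{S:aux}. By \eqref{defJ} we can add a constant to $G^+$ so that $[G]=J(f)$. Then $(w,G)$ solves \eqref{sys}, \eqref{jumps} with $\beta=[\mu]u$ and $g=J(f)$. The mean of the two identities \eqref{trace} is \eqref{BIE}, so $u=U(f)$. Proposition~\ref{P:aux} now determines $w$. The pressure is determined by $\nabla p=\Delta w$ and its decay.

If $f\in H^3$, then $u:=U(f)$ and $J(f)$ belong to $H^2_\C$ by \eqref{reg}. Let $(w,G)$ be the pair \eqref{pot} with $\beta=[\mu]u$ and $g=J(f)$. From \eqref{trace} and \eqref{BIE} we get $w^\pm\circ\zeta=\mu^\pm u$. By Proposition~\ref{P:aux}, the pair $(v,p):=(w/\mu,-2\dz G)$ lies in $X_f$ and vanishes at infinity. It has no velocity jump, and it satisfies the remaining equations by \eqref{sys} and \eqref{defJ}.
\end{proof}

The kinematic condition \eqref{bulk}$_6$ says that $\p_tf=\omega\,v\cdot\nu=\im(\ov{\zeta'}\,v\circ\zeta)$. We are thus led to the evolution problem
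\begin{equation}\label{EP}
\frac{df}{dt}=\Phi(f),\quad t\geq0,\qquad f(0)=f_0.
\end{equation}

\section{Linearization, coercivity, and proof of the main result}\label{S:lin}

From now on $3/2<s'<s<2$. We prove that \eqref{EP} is parabolic, and that it remains so if a constant drift is added. The drift will be used for the smoothing property.

\begin{thm}\label{T:gen}
Let $f_0\in H^s$ and $\lambda\in\R$. Then $L:=\p\Phi(f_0)+\lambda\,d/d\xi$, with domain $H^s$, generates an analytic semigroup on $H^{s-1}$.
\end{thm}

We need two lemmas. In both of them, and in the proof of Theorem~\ref{T:gen}, $\zeta$ and $\omega$ refer to $f_0$, and constants may depend on $f_0$ and $\lambda$. We put $u_0:=U(f_0)$ and $c_0:=\sigma/(4\mu_0)$.

\begin{lemma}\label{L:lin}
For $f\in H^s$ we have
\[
Lf=-c_0\big(H[\omega^{-3}f']+f_0'H[f_0'\omega^{-3}f']\big)+(\lambda-\re u_0)f'+\mathcal Rf,
\]
where $\|\mathcal Rf\|_{H^{s-1}}\leq C\|f\|_{H^{s'}}$.
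\end{lemma}

\begin{proof}
Set $u_1:=\p U(f_0)[f]$ and $g_1:=\p J(f_0)[f]=-\frac\sigma2\zeta'\omega^{-3}f'$. Differentiating \eqref{BIE} gives
\[
\mu_0u_1=\frac i2Hg_1+\p K(f_0)[f]\big[[\mu]u_0,J(f_0)\big]+K(f_0)\big[[\mu]u_1,g_1\big].
\]
By \eqref{reg} with exponent $s'$, both $u_1$ and $g_1$ are bounded in $H^{1/2}_\C$ by $C\|f\|_{H^{s'}}$. Therefore \eqref{K2} and \eqref{K1} bound the last two terms in $H^{s-1}_\C$ by $C\|f\|_{H^{s'}}$. Up to such an error, $u_1$ equals $-ic_0H[\zeta'\omega^{-3}f']$. It remains to insert this into $\p\Phi(f_0)[f]=\im(\ov{\zeta'}u_1)-f'\re u_0$.
\end{proof}

Let $M$ be the Fourier multiplier with symbol $m(a):=\max\{a,0\}^{s-1}$. Then
\begin{equation}\label{MH}
MH=-iM\qquad\text{and}\qquad Mf'=iM\Lambda f.
\end{equation}

\begin{lemma}\label{L:comm}
Given $\chi\in\R+H^{s-1}$, there is a constant $C$ such that $\|M[\chi h]-\chi Mh\|_2\leq C\|h\|_{H^{s'-1}}$ for all $h\in H^{s-1}$.
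\end{lemma}

\begin{proof}
We may assume $\chi\in H^{s-1}$. The Fourier transform of the commutator is
\[
\frac1{\sqrt{2\pi}}\int_\R(m(a)-m(b))\hat\chi(a-b)\hat h(b)\,db,
\]
and $|m(a)-m(b)|\leq|a-b|^{s-1}$ since $0<s-1<1$. Young's inequality bounds its $L_2$-norm by $\|\Lambda^{s-1}\chi\|_2\|\hat h\|_1$. Finally, $\|\hat h\|_1\leq C\|h\|_{H^{s'-1}}$ since $s'-1>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gen}]
Let $f\in H^s$. Apply $M$ to the formula of Lemma~\ref{L:lin}. We move $M$ past the coefficients by Lemma~\ref{L:comm} and past $H$ by \eqref{MH}. Each argument $h$ that occurs satisfies $\|h\|_{H^{s'-1}}\leq C\|f\|_{H^{s'}}$. Since $(1+f_0'^2)\omega^{-3}=\omega^{-1}$, we obtain
\[
\big\|MLf+\big(c_0\omega^{-1}-i(\lambda-\re u_0)\big)M\Lambda f\big\|_2\leq C\|f\|_{H^{s'}}.
\]
The purely imaginary coefficient makes no contribution to the real scalar product with $M\Lambda f$. With $c_1:=c_0/\|\omega\|_\infty>0$ it follows that
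\begin{equation}\label{G1}
\langle MLf,M\Lambda f\rangle\leq-c_1\|M\Lambda f\|_2^2+C\|f\|_{H^{s'}}\|f\|_{H^s}.
\end{equation}

The sesquilinear form
\[
(h|f)_*:=\int_\R(1+|a|^{2s-1})\hat h(a)\ov{\hat f(a)}\,da,\qquad h\in H^{s-1}_\C,\ f\in H^s_\C,
\]
identifies $H^{s-1}_\C$ with the antidual of $H^s_\C$. For real-valued $h$ and $f$ we have $(h|f)_*=\langle h,f\rangle+2\langle Mh,M\Lambda f\rangle$ and $2\|M\Lambda f\|_2^2=\|\Lambda^sf\|_2^2$. Moreover, $|\langle Lf,f\rangle|\leq C\|f\|_{H^s}\|f\|_2$ and $\|f\|_{H^{s'}}\leq\e\|f\|_{H^s}+C_\e\|f\|_2$ for every $\e>0$. So \eqref{G1} yields the G\aa rding inequality
\begin{equation}\label{G2}
\re(Lf|f)_*\leq-c_2\|f\|_{H^s}^2+c_3(f|f)_*
\end{equation}
with constants $c_2,c_3>0$. Adding this inequality for $\re f$ and $\im f$ extends it to the complexification of $L$ and all $f\in H^s_\C$.

If $z\in\C$ and $\re z\geq c_3$, then $\re((z-L)f|f)_*\geq c_2\|f\|^2_{H^s}$. By the Lax--Milgram lemma, $z-L:H^s_\C\to H^{s-1}_\C$ is an isomorphism, and $\|f\|_{H^s}\leq C\|(z-L)f\|_{H^{s-1}}$ with $C$ independent of $z$. Consequently
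\[
|z|\,\|f\|_{H^{s-1}}\leq\|(z-L)f\|_{H^{s-1}}+\|Lf\|_{H^{s-1}}\leq C\|(z-L)f\|_{H^{s-1}}.
\]
This resolvent bound in a half plane implies the claim, cf.~\cite[Proposition 2.1.11]{L95}.
\end{proof}

We use Lunardi's theory of fully nonlinear parabolic equations in the following form, which is also the one used in \cite{MP22}.

\begin{thm}[{\cite[Theorem 8.1.1, Section 8.2, Corollary 8.3.8]{L95}}]\label{T:Lun}
Let $E_1\hookrightarrow E_0$ be densely embedded Banach spaces and $\Psi\in{\rm C}^\infty(E_1,E_0)$. Assume that for each $y\in E_1$ the operator $\p\Psi(y)$, with domain $E_1$, generates an analytic semigroup on $E_0$. Then for each $y_0\in E_1$ the problem $dy/dt=\Psi(y)$, $y(0)=y_0$, has a solution
\[
y(\cdot;y_0)\in{\rm C}([0,T_+),E_1)\cap{\rm C}^1([0,T_+),E_0),\qquad T_+=T_+(y_0)\in(0,\infty],
\]
with the following properties.
\begin{itemize}
\item[(a)] Every solution in ${\rm C}^\theta([0,T],E_1)\cap{\rm C}^1([0,T],E_0)$, $\theta\in(0,1)$, with initial value $y_0$ is a restriction of $y(\cdot;y_0)$.
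\item[(b)] The map $[(t,y_0)\mapsto y(t;y_0)]$ is a semiflow on $E_1$. That is, its domain is open in $[0,\infty)\times E_1$, it is continuous, $T_+(y(t;y_0))=T_+(y_0)-t$, and $y(t';y(t;y_0))=y(t+t';y_0)$.
\item[(c)] This map is smooth on the part of its domain where $t>0$.
\end{itemize}
\end{thm}

By (b), the function $T_+$ is positive and lower semicontinuous. Hence
\begin{equation}\label{nolimit}
\text{if $T_+(y_0)<\infty$, then $y(t;y_0)$ has no limit in $E_1$ as $t\to T_+(y_0)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MT}]
{\em The contour equation.} Let $E_j:=H^{s-1+j}\times\R$, $j=0,1$, and $\Psi(f,\lambda):=(\Phi(f)+\lambda f',0)$. This map is smooth by \eqref{reg}. Its derivative at $(f_0,\lambda)$ differs from ${\rm diag}(L,0)$ by a bounded operator on $E_0$, so it generates an analytic semigroup by Theorem~\ref{T:gen}. Thus Theorem~\ref{T:Lun} provides solutions $f(\cdot;f_0,\lambda)$ of
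\begin{equation}\label{EPl}
\frac{df}{dt}=\Phi(f)+\lambda f',\qquad f(0)=f_0.
\end{equation}
The same is true with $s'$ in place of $s$.

We claim that every solution $f\in{\rm C}([0,T],H^s)\cap{\rm C}^1([0,T],H^{s-1})$ of \eqref{EPl} is a restriction of $f(\cdot;f_0,\lambda)$. Indeed, interpolation gives
\begin{equation}\label{Holder}
\|f(t_1)-f(t_2)\|_{H^{s'}}\leq C\sup_t\big(\|f(t)\|_{H^s}+\|\p_tf(t)\|_{H^{s-1}}\big)|t_1-t_2|^{s-s'}.
\end{equation}
By Theorem~\ref{T:Lun}~(a) with exponent $s'$, any two such solutions agree where both are defined. By \eqref{nolimit}, the existence time of $f(\cdot;f_0,\lambda)$ then exceeds $T$. This proves the claim. In particular, $f:=f(\cdot;f_0,0)$ is the unique maximal solution of \eqref{EP}. Theorem~\ref{T:Lun}~(b), (c) give the assertions on the semiflow and on $\mathcal M$.

\medskip
\noindent{\em Parabolic smoothing.} As $\Phi$ commutes with translations, the function $f_\lambda(t):=f(t)(\cdot+\lambda t)$ solves \eqref{EPl} in ${\rm C}([0,T_+),H^s)\cap{\rm C}^1([0,T_+),H^{s-1})$. By the claim it coincides there with $f(\cdot;f_0,\lambda)$. So $[(t,\lambda)\mapsto f_\lambda(t)]$ is smooth from $(0,T_+)\times\R$ to $H^s$ by Theorem~\ref{T:Lun}~(c). Setting $\lambda=a/t$, we see that
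\[
[(t,a)\mapsto f(t)(\cdot+a)]\in{\rm C}^\infty((0,T_+)\times\R,H^s).
\]
Differentiating $k$ times in $a$ at $a=0$ shows that $\p_\xi^kf\in{\rm C}^\infty((0,T_+),H^s)$ for all $k\in\N$. Together with Sobolev's embedding this proves (ii).

\medskip
\noindent{\em Well-posedness.} For $t>0$ we now have $f(t)\in H^3$. Proposition~\ref{P:fixed} therefore supplies $(v(t),p(t))$ with the regularity required in (i), and \eqref{EP} is the kinematic condition. Conversely, consider any solution of \eqref{STOKES} in the class of (i). By Proposition~\ref{P:fixed}, its interface satisfies \eqref{EP} for $t>0$, and by continuity also for $t=0$. So this interface is a restriction of $f$, and the same proposition determines the velocity and the pressure. This completes the proof of (i).

\medskip
\noindent{\em Global existence.} Suppose that $T_+<\infty$ and that $f$ is bounded in $H^s$ on $[0,T_+)$. By \eqref{reg}, $\p_tf=\Phi(f)$ is bounded in $H^{s-1}$. By \eqref{Holder}, $f(t)$ converges in $H^{s'}$ as $t\to T_+$. The maximal solution of \eqref{EP} for the exponent $s'$ extends $f$, so by \eqref{nolimit} it exists beyond $T_+$. By (ii) for the exponent $s'$, it is continuous at $t=T_+$ with values in $H^s$. This contradicts \eqref{nolimit} for the exponent $s$, and (iii) follows.
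\end{proof}

\appendix

\section{The potentials near \texorpdfstring{$\Gamma$}{the interface}}\label{S:app}

We verify the properties of the potentials \eqref{defP} used in Section~\ref{S:aux}. The argument is the classical proof of the Plemelj formulas, carried out on an unbounded graph.

\begin{lemma}\label{L:app}
Let $s>3/2$, $f\in H^s$, $\alpha\in H^{s-1}_\C$, and $j\in\{1,2\}$.
\begin{itemize}
\item[(i)] The functions $P_j[\alpha]$ are smooth off $\Gamma$, with $\dzb P_1[\alpha]=0$ and $\dzb P_2[\alpha]=\dz P_1[\alpha]$. They extend continuously to $\ov{\Omega^\pm}$, vanish at infinity, and satisfy
\[
P_1[\alpha]^\pm\circ\zeta=\pm\frac\alpha2+\frac i2H\alpha+K_1(f)[\alpha],\qquad P_2[\alpha]^\pm\circ\zeta=K_2(f)[\alpha].
\]
\item[(ii)] If $f\in H^3$ and $\alpha\in H^2_\C$, then $\nabla P_j[\alpha]$ also extends continuously to $\ov{\Omega^\pm}$ and vanishes at infinity.
\end{itemize}
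\end{lemma}

\begin{proof}
(i) Off $\Gamma$, the kernels and their derivatives in $z,\bar z$ are $O(|\eta|^{-1})$, locally uniformly in $z$. We may thus differentiate under the integral, and the differential equations follow from $\dzb F_1=0$ and $\dzb F_2=\dz F_1$.

The functions $f'$ and $\alpha$ vanish at infinity and are H\"older continuous with some exponent $\e\in(0,1)$. Write $z=\zeta(\xi)+iy$ and
\[
N_j(\xi,y,\theta):=\p_\theta\big[F_j(\zeta(\xi+\theta)-z)\big].
\]
This kernel is continuous for $(y,\theta)\neq0$. Since $f$ is Lipschitz, $|N_j|\leq C/(|y|+|\theta|)$. For $y\neq0$ we split
\begin{equation}\label{split}
2\pi iP_j[\alpha](z)=\int_{|\theta|>1}\alpha(\xi+\theta)N_j\,d\theta+\int_{-1}^1\big(\alpha(\xi+\theta)-\alpha(\xi)\big)N_j\,d\theta+\alpha(\xi)R_j,
\end{equation}
where
\[
R_j:=\int_{-1}^1N_j\,d\theta=F_j(\zeta(\xi+1)-z)-F_j(\zeta(\xi-1)-z).
\]
For $\pm y>0$ the logarithm is cut along $\pm i[0,\infty)$, a ray that the path $\zeta-z$ does not meet.

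Each term of \eqref{split} is continuous on $\{\pm y\geq0\}$ and tends to zero as $|\xi|+|y|\to\infty$, for the following reasons. In the first term, both factors depend continuously on $(\xi,y)$ as elements of $L_2(\{|\theta|>1\})$. This term is $O((1+|y|)^{-1/2})$, and it is also bounded by a convolution of two $L_2$-functions evaluated at $\xi$. In the second term the integrand is bounded by $C|\theta|^{\e-1}$, so dominated convergence applies. In the third term, the two formulas for $R_j$ show that it is continuous up to $y=0$ and that $|R_j|\leq C/(1+|y|)$.

To find the limits at $y=\pm0$ we use $\zeta(\xi+\theta)-\zeta(\xi)=\theta\,(1+iQf(\xi,\xi+\theta))$, which gives
\[
N_j=\frac{\delta_{j1}}\theta+\p_\eta k_j(\xi,\xi+\theta),\qquad R_j=\pm\pi i\,\delta_{j1}+k_j(\xi,\xi+1)-k_j(\xi,\xi-1).
\]
Since $\p_\eta Qf=(Qf-f'(\eta))/(\xi-\eta)=O(|\xi-\eta|^{\e-1})$, the function $k_j(\xi,\cdot)$ is locally absolutely continuous. Hence the terms of \eqref{split} in which $\alpha(\xi)$ multiplies $k_j$ or $\p_\eta k_j$ cancel. What remains is $\delta_{j1}(\pm\pi i\alpha-\pi H\alpha)+2\pi iK_j(f)[\alpha]$, as claimed.

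(ii) Integration by parts gives $2\pi i\,\dz P_j[\alpha](z)=\int_\R\alpha'(\eta)(\dz F_j)(\zeta(\eta)-z)\,d\eta$. With $\dot\alpha:=\alpha'/\zeta'$, the chain rule turns this into
\[
\dz P_1[\alpha]=P_1[\dot\alpha],\qquad\dz P_2[\alpha]=P_2[\dot\alpha]-P_1\big[\dot\alpha\,\ov{\zeta'}/\zeta'\big].
\]
These densities lie in $H^1_\C$, and the $\bar z$-derivatives are known from (i). So (i) with $s=2$ finishes the proof.
\end{proof}

\end{document}
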